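# A short proof of the main theorem on uniform bisimulations of fuzzy automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ćirić, Ignjatović, Damljanović and Bašić proved that if two fuzzy automata admit a uniform forward bisimulation, then the greatest forward bisimulation between them is uniform, and its kernel and co-kernel are the greatest forward bisimulations on the two automata. We prove this from the definitions by one cycle of three inequalities, without factor automata. We then give short proofs of their characterizations in terms of factor automata. In their criterion for equivalence, the side condition on the isomorphism turns out to be redundant, and the isomorphism is unique.

## 1. Introduction

The following is the main theorem of [1], Theorem 7.4 there. All terms are defined in Section 2.

**Theorem 1.** *Let $\mathcal A$ and $\mathcal B$ be fuzzy automata over a complete residuated lattice. Suppose that there is a full forward bisimulation from $\mathcal A$ to $\mathcal B$, as there is whenever they are UFB-equivalent. Then the greatest forward bisimulation $\Theta$ from $\mathcal A$ to $\mathcal B$ exists and is uniform. Its kernel is the greatest forward bisimulation $G$ on $\mathcal A$, and its co-kernel is the greatest forward bisimulation $H$ on $\mathcal B$.*

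### Previous work

The proof in [1] has four stages.

1. A uniform bisimulation is converted into an isomorphism of factor automata (Theorem 6.3).
2. Both factors are factored again, and a second isomorphism theorem and a correspondence theorem are applied (Theorem 7.3, which rests on [3, 4]).
3. The resulting isomorphism is converted back into a uniform bisimulation (Theorem 6.4, which rests on a construction in [2]).
4. This bisimulation is identified with the greatest one (Theorems 4.2 and 5.8, and Lemma 4.6).

I know of no simpler proof in the literature. The corresponding theory for nondeterministic automata is in [5]. A version for fuzzy relational systems, also built on quotients, is in [6]. More recently, Nguyen studied graded bisimulations of fuzzy automata [7] and minimal quotients of fuzzy Kripke models over linear residuated lattices [8].

### What is new

The main contribution is a proof of Theorem 1 that replaces all four stages by
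$$\Theta\Theta^{\mathsf T}\le G\le\ker\Theta\le\Theta\Theta^{\mathsf T}.$$
Section 3 contains the entire proof. It uses no quotient, isomorphism, choice function or cited result. The state sets may be infinite, and the complete residuated lattice is arbitrary.

Section 4 gives short proofs of the other principal results of [1] on forward bisimulations: Theorem 6.3, Theorem 6.4 and Corollary 7.5. That corollary characterizes UFB-equivalence by the existence of an isomorphism $\mathcal A/G\to\mathcal B/H$ that preserves the induced fuzzy equalities. We show that there is at most one isomorphism between these factors, and that it automatically preserves the fuzzy equalities.

The tools are classical.

- Using closure properties to study the greatest bisimulation is standard since Park and Milner [9]. For fuzzy systems see [1, 7, 8], and for algebraic treatments see [10, 11].
- Lemma 2(a) is residuation of fuzzy relations, which goes back to Sanchez [12].
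- Lemma 3 collects facts from [1, 2]. It is a fuzzy form of the description of Riguet's difunctional relations as bijections between classes (see [13]).
- The projection $P$ of Section 4 appears in [1, Theorem 7.1].

Everything we use is proved below.

## 2. Definitions

**Truth values.** Let $L$ be a complete residuated lattice. Thus $L$ is a complete lattice with bounds $0\ne1$, $(L,\otimes,1)$ is a commutative monoid, and
$$p\otimes q\le r\iff p\le q\to r .$$
This adjunction makes $\otimes$ distribute over arbitrary joins. Put $p\leftrightarrow q=(p\to q)\wedge(q\to p)$.

**Relations.** A (fuzzy) relation $R:A\to B$ is a matrix $A\times B\to L$. We write $R_a$ for its row indexed by $a$, $R^{\mathsf T}$ for its transpose, and $I$ for an identity matrix. Order and joins are entrywise. The product
$$(RS)(a,c)=\bigvee_b R(a,b)\otimes S(b,c)$$
is associative and monotone, distributes over joins, and satisfies $(RS)^{\mathsf T}=S^{\mathsf T}R^{\mathsf T}$.

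Call $R$ *full* if every row and every column contains a $1$. This is a "surjective $\mathcal L$-function" in [1]. Products and transposes of full relations are full, and so is any relation above a full one.

The *kernel* of $R$ is the reflexive and symmetric relation
$$(\ker R)(a,a')=\bigwedge_b \bigl(R(a,b)\leftrightarrow R(a',b)\bigr),$$
and its *co-kernel* is $\ker(R^{\mathsf T})$. The relation $R$ is *uniform* if it is full and
$$R^{\mathsf T}R\le\ker(R^{\mathsf T}).$$
This inequality is condition (PFF) of [1]. The definition there also lists extensionality with respect to the kernel and co-kernel, which holds for every relation by Lemma 2(a) below.

**Automata.** A *fuzzy automaton* $\mathcal A$ over an alphabet $X$ consists of a nonempty set $A$ of states, relations $\delta^A_x:A\to A$ for $x\in X$, an initial row vector $\sigma^A$, and a terminal column vector $\tau^A$. We omit the subscript $x$. Every formula containing $\delta$ is asserted for each letter.

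A relation $R:A\to B$ is a *forward bisimulation* from $\mathcal A$ to $\mathcal B$ if
$$\sigma^B\le\sigma^AR,\qquad R\delta^B\le\delta^AR,\qquad R\tau^B\le\tau^A, \tag{1}$$
and the same conditions hold for $R^{\mathsf T}$ with the automata exchanged:
$$\sigma^A\le\sigma^BR^{\mathsf T},\qquad R^{\mathsf T}\delta^A\le\delta^BR^{\mathsf T},\qquad R^{\mathsf T}\tau^A\le\tau^B. \tag{2}$$
From now on we say simply *bisimulation*, and *bisimulation on $\mathcal A$* when $\mathcal B=\mathcal A$. Two automata are *UFB-equivalent* if there is a uniform bisimulation between them.

In [1] the zero relation is excluded from being a bisimulation. This makes no difference here, since all bisimulations named in our theorems are full.

## 3. Proof of the main theorem

**Lemma 1.** *Identity relations are bisimulations. Transposes, products and nonempty joins of bisimulations are bisimulations.*

*Proof.* The claims about identities and transposes are immediate. For bisimulations $R$ from $\mathcal A$ to $\mathcal B$ and $S$ from $\mathcal B$ to $\mathcal C$,
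$$\sigma^C\le\sigma^BS\le\sigma^ARS,\qquad RS\delta^C\le R\delta^BS\le\delta^ARS,\qquad RS\tau^C\le R\tau^B\le\tau^A .$$
A nonempty join inherits the first inequality of (1) by monotonicity and the other two by distributivity. The same arguments applied to the transposes give (2). ∎

**Lemma 2.** *Let $R:A\to B$ and $S:A\to A$ be relations.*

*(a) $S\le\ker R$ if and only if $SR\le R$ and $S^{\mathsf T}R\le R$.*

*(b) If $R$ is full, then $\ker R\le RR^{\mathsf T}$.*

*Proof.* (a) By adjunction, both sides say that for all $a,a',b$,
$$S(a,a')\otimes R(a',b)\le R(a,b)\quad\text{and}\quad S(a,a')\otimes R(a,b)\le R(a',b).$$

(b) Fullness gives $I\le RR^{\mathsf T}$, and (a) gives $(\ker R)R\le R$. Hence $\ker R\le(\ker R)RR^{\mathsf T}\le RR^{\mathsf T}$. ∎

**Proof of Theorem 1.** By Lemma 1, the greatest bisimulations $\Theta$, $G$ and $H$ exist: each is the join of the nonempty family of all bisimulations of its type. The relation $\Theta$ is full because it lies above a full relation. We claim that
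$$\Theta\Theta^{\mathsf T}\le G\le\ker\Theta\le\Theta\Theta^{\mathsf T}.$$

- The first inequality holds because $\Theta\Theta^{\mathsf T}$ is a bisimulation on $\mathcal A$.
- The second follows from Lemma 2(a), because $G\Theta$ and $G^{\mathsf T}\Theta$ are bisimulations from $\mathcal A$ to $\mathcal B$ and so lie below $\Theta$.
- The third is Lemma 2(b).

Thus $\ker\Theta=G$. Since $\Theta^{\mathsf T}$ is the greatest bisimulation from $\mathcal B$ to $\mathcal A$, the same argument gives $\ker(\Theta^{\mathsf T})=H=\Theta^{\mathsf T}\Theta$. In particular, $\Theta$ is uniform. ∎

## 4. The characterizations by factor automata

### Definitions and statements

A *fuzzy equivalence* on $A$ is a relation $E$ with $I\le E=E^{\mathsf T}$ and $EE\le E$, so that $EE=E$. A *bisimulation equivalence* is a fuzzy equivalence that is also a bisimulation. The greatest bisimulation $G$ on $\mathcal A$ is one, since $I,\ G^{\mathsf T},\ GG\le G$ by Lemma 1.

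For a fuzzy equivalence $E$, let $A/E=\{E_a:a\in A\}$ be its set of rows. The *factor automaton* $\mathcal A/E$ and the *fuzzy equality* $\widetilde E$ are defined, for $u,v\in A/E$, by
$$\sigma^{A/E}(u)=\sigma^Au^{\mathsf T},\qquad \delta^{A/E}(u,v)=u\,\delta^Av^{\mathsf T},\qquad \tau^{A/E}(u)=u\,\tau^A,\qquad \widetilde E(u,v)=uv^{\mathsf T}.$$
In particular $\widetilde E(E_a,E_{a'})=E(a,a')$. These are the definitions of [1] in matrix notation.

An *isomorphism* of automata is a bijection of states that preserves all initial, transition and terminal values. Call an isomorphism $f:\mathcal A/E\to\mathcal B/F$ *special* if $\widetilde F(f(u),f(v))=\widetilde E(u,v)$ for all $u,v$.

A uniform relation $R$ with kernel $E$ and co-kernel $F$ induces a bijection
$$\widetilde R:A/E\to B/F,\qquad \widetilde R(E_a)=F_b\quad\text{whenever }R(a,b)=1 .$$
Lemma 3 justifies this definition.

**Theorem 2** ([1, Theorem 6.3]). *A uniform relation $R:A\to B$ with kernel $E$ and co-kernel $F$ is a bisimulation if and only if $E$ and $F$ are bisimulations and $\widetilde R:\mathcal A/E\to\mathcal B/F$ is an isomorphism.*

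**Theorem 3** ([1, Theorem 6.4]). *Let $E$ and $F$ be bisimulation equivalences on $\mathcal A$ and $\mathcal B$. There is a uniform bisimulation with kernel $E$ and co-kernel $F$ if and only if there is a special isomorphism $\mathcal A/E\to\mathcal B/F$.*

**Theorem 4** (strengthening [1, Corollary 7.5]). *Let $G$ and $H$ be the greatest bisimulations on $\mathcal A$ and $\mathcal B$. Then $\mathcal A$ and $\mathcal B$ are UFB-equivalent if and only if $\mathcal A/G$ and $\mathcal B/H$ are isomorphic. In that case the only isomorphism is $\widetilde\Theta$, and it is special.*

### Three lemmas

**Lemma 3.** *Let $R$ be uniform, with kernel $E$ and co-kernel $F$. Then $E$ and $F$ are fuzzy equivalences, and*
$$E=RR^{\mathsf T},\qquad F=R^{\mathsf T}R,\qquad ER=R=RF. \tag{3}$$
*If $R(a,b)=1$, then $R_a=F_b$ and $(R^{\mathsf T})_b=E_a$. The map $\widetilde R$ is a well-defined bijection, and $\widetilde R(E_a)=R_a$.*

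*Proof.* Lemma 2(a) and reflexivity give $ER=R=RF$. Uniformity and Lemma 2(b) give $F=R^{\mathsf T}R$. Hence $(RR^{\mathsf T})R=R$, and the two parts of Lemma 2 give $RR^{\mathsf T}=E$. This proves (3), and shows that $R^{\mathsf T}$ is uniform too. Transitivity follows from $EE=ERR^{\mathsf T}=E$, and likewise for $F$.

If $R(a,b)=1$, then
$$F_b\le(RF)_a=R_a\le(R^{\mathsf T}R)_b=F_b,$$
and symmetrically $(R^{\mathsf T})_b=E_a$. As $R$ is full, its rows are therefore exactly the elements of $B/F$. By (3), the map $u\mapsto uR$ sends $E_a$ to $R_a$, and $v\mapsto vR^{\mathsf T}$ sends $R_a$ back to $E_a$. These maps are mutually inverse, and the first is $\widetilde R$. ∎

**Lemma 4.** *If $R$ is a uniform bisimulation, then its kernel $E$ and co-kernel $F$ are bisimulations, and $\widetilde R$ is a special isomorphism.*

*Proof.* The first claim follows from (3) and Lemma 1. Let $R(a,b)=R(a',b')=1$. By Lemma 3, (2) and $I\le F$,
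$$
\begin{aligned}
\sigma^A(E_a)^{\mathsf T}&=(\sigma^AR)(b)\le(\sigma^BF)(b)=\sigma^B(F_b)^{\mathsf T},\\
E_a\,\delta^A(E_{a'})^{\mathsf T}&=(R^{\mathsf T}\delta^AR)(b,b')\le(\delta^BF)(b,b')\le F_b\,\delta^B(F_{b'})^{\mathsf T},\\
E_a\,\tau^A&=(R^{\mathsf T}\tau^A)(b)\le\tau^B(b)\le F_b\,\tau^B .
\end{aligned}
$$
The same argument for $R^{\mathsf T}$ gives the reverse inequalities, so $\widetilde R$ is an isomorphism. It is special because $E_a(E_{a'})^{\mathsf T}=(R^{\mathsf T}R)(b,b')=F(b,b')$. ∎

For the converse directions, let $E$ be a fuzzy equivalence and define its *projection* $P:A\to A/E$ by $P(a,u)=u(a)$. It is full, since $P(a,E_a)=1$. The definition of $\widetilde E$ and the identity $EE=E$ give
$$P^{\mathsf T}P=\widetilde E,\qquad PP^{\mathsf T}=E,\qquad EP=P. \tag{4}$$
The initial vector, transitions and terminal vector of $\mathcal A/E$ are $\sigma^AP$, $P^{\mathsf T}\delta^AP$ and $P^{\mathsf T}\tau^A$.

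**Lemma 5.** *Let $E$ and $F$ be bisimulation equivalences on $\mathcal A$ and $\mathcal B$, with projections $P$ and $Q$. Let $f:\mathcal A/E\to\mathcal B/F$ be an isomorphism, and let $M$ be the $0$–$1$ matrix of its graph. Then $\widehat f=PMQ^{\mathsf T}$ is a full bisimulation from $\mathcal A$ to $\mathcal B$. Explicitly,*
$$\widehat f(a,b)=\bigvee_{c\in A}E(a,c)\otimes f(E_c)(b). \tag{5}$$

*Proof.* The projection $P$ is a bisimulation from $\mathcal A$ to $\mathcal A/E$, because by (4)
$$
\begin{gathered}
\sigma^{A/E}=\sigma^AP,\qquad P\delta^{A/E}=E\delta^AP\le\delta^AEP=\delta^AP,\qquad P\tau^{A/E}=E\tau^A\le\tau^A,\\
\sigma^A\le\sigma^AE=\sigma^{A/E}P^{\mathsf T},\qquad P^{\mathsf T}\delta^A\le P^{\mathsf T}\delta^AE=\delta^{A/E}P^{\mathsf T},\qquad P^{\mathsf T}\tau^A=\tau^{A/E}.
\end{gathered}
$$
Likewise $Q$ is a bisimulation. The matrix $M$ satisfies (1) and (2) with equality, since $f$ is an isomorphism. So $\widehat f$ is a product of three full bisimulations. Expanding the product gives (5). ∎

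### Proofs of the characterizations

**Proof of Theorem 2.** Necessity is Lemma 4. For sufficiency, apply Lemma 5 to $f=\widetilde R$. Since $f(E_c)=R_c$, formula (5) reads $\widehat f=ER=R$. Thus $R$ is a bisimulation. ∎

**Proof of Theorem 3.** Necessity is Lemma 4. Conversely, let $f$ be special, so that $M\widetilde FM^{\mathsf T}=\widetilde E$. Let $R=\widehat f$ be the full bisimulation of Lemma 5. By (4),
$$RR^{\mathsf T}=PM\widetilde FM^{\mathsf T}P^{\mathsf T}=P\widetilde EP^{\mathsf T}=EE=E,$$
and symmetrically $R^{\mathsf T}R=F$. Since $FQ=Q$, we have $FR^{\mathsf T}=R^{\mathsf T}$. Lemma 2(a) now gives $R^{\mathsf T}R=F\le\ker(R^{\mathsf T})$, so $R$ is uniform. By Lemma 3, its kernel is $E$ and its co-kernel is $F$. ∎

**Proof of Theorem 4.** If the automata are UFB-equivalent, then $\widetilde\Theta:\mathcal A/G\to\mathcal B/H$ is a special isomorphism, by Theorem 1 and Lemma 4.

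Conversely, let $f:\mathcal A/G\to\mathcal B/H$ be any isomorphism. By Lemma 5, $\widehat f$ is a full bisimulation. By Theorem 1, $\Theta$ is uniform, so the automata are UFB-equivalent. If $f(G_a)=H_b$, the term $c=a$ in (5) gives $1=\widehat f(a,b)\le\Theta(a,b)$. Hence $\widetilde\Theta(G_a)=H_b$, and so $f=\widetilde\Theta$. ∎

### Remarks

1. The word "special" cannot be dropped from Theorem 3. Take $L=[0,1]$ with $\otimes=\min$, and let $\mathcal A=\mathcal B$ have two states and all values $0$. Let $E=I$, and let $F$ have diagonal entries $1$ and off-diagonal entries $1/2$. Both are bisimulation equivalences, and the factors are isomorphic, but no isomorphism is special.

2. In [1], testing UFB-equivalence is reduced to an isomorphism search, which is compared with the graph isomorphism problem. By Theorems 1 and 4, the factors $\mathcal A/G$ and $\mathcal B/H$ are isomorphic exactly when $\Theta$ exists and is full. The isomorphism is then read off from the entries of $\Theta$ equal to $1$. So no search is needed whenever $\Theta$ can be computed, a problem treated in [14].
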